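\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}^{+}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
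\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Quotients, Legendre forms and the $\MCP$]{Quotients, Legendre forms and the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the measure contraction property ($\MCP$) descends to quotients of arbitrary metric measure spaces by proper isometric actions of unimodular groups. No non-branching or Sard assumption is needed.

We then show that a sub-Riemannian manifold fails every $\MCP$ as soon as one Legendre form, at one point, is semidefinite and non-zero. Together with a cube-root lower bound for the distance, this proves the conjecture of Borza and Rizzi on strong-Goh-Legendre geodesics.

In the opposite direction, a Carnot group of step three satisfies the $\MCP$ if its Legendre forms stay uniformly away from the semidefinite cone. As applications, we decide the $\MCP$ for all Carnot groups of dimension at most seven, and we find the optimal dimension of the third stratum that forces its failure.
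\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks which sub-Riemannian spaces have Ricci curvature bounded below in a synthetic sense. The curvature-dimension condition is ruled out beyond the Riemannian case \cite{RS}, so the relevant notion is the weaker measure contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm}. Juillet \cite{Juillet} established it for the Heisenberg groups. Badreddine and Rifford \cite{BaR} did so for compact real-analytic structures of step $2$, and for Carnot groups whose distance is locally Lipschitz in charts off the diagonal.

The first sub-Riemannian counterexamples are due to Borza and Rizzi \cite{BR}. They disproved the $\MCP$ for the Martinet structure using its explicit optimal synthesis, and carried this failure to other structures by a stability theorem for quotients. That theorem assumes the minimizing Sard property, which is open in general. They also conjectured that every strong-Goh-Legendre geodesic destroys both the $\MCP$ and the Lipschitz regularity of the distance. A smooth, non-analytic counterexample of step $2$ was later found by Rizzi and Zhang \cite{RZ}.

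Here we remove the assumptions from the quotient theorem, prove the conjecture, and establish a partial converse. We say that a space \emph{fails the $\MCP$} if it satisfies $\MCP_{\loc}(K,N)$ for no $K\in\R$ and $N\in[1,\infty)$.

\subsection{Measure contractions for quotients}

Stability of the $\MCP$ under compact group actions is known for essentially non-branching spaces, see \cite{GKMS} and \cite[Thm.\ 1.2]{BR}. The local version in \cite[Thm.\ 1.5]{BR} needs a free torus action and a weaker non-branching condition. Magnabosco and Rossi \cite{MR} recently avoided non-branching assumptions for $\mathrm{CD}(0,N)$, in the case of one-dimensional central quotients of sub-Finsler Carnot groups. For the $\MCP$ we obtain the following.

\begin{theorem}[$\MCP$ for quotients]\label{thm:quot}
Let $K\in\R$ and $N\in[1,\infty)$. Each of $\MCP(K,N)$ and $\MCP_{\loc}(K,N)$ passes from $X$ to $X^*$ in the following cases:
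\begin{enumerate}[(i)]
\item $X$ is any metric measure space and $X^*=X/G$, where $G$ is a second countable, locally compact, unimodular group acting properly by metric measure isometries;
\item $X=\G/\HH$ and $X^*=\G/\tilde\HH$ are Carnot homogeneous spaces with $\HH<\tilde\HH$.
\end{enumerate}
\end{theorem}

The action need not be free, and $\HH$ need not be normal in $\tilde\HH$. In particular, the Sard assumption can be deleted from \cite[Thms.\ 1.7, 1.9, 1.19, 1.21 and Cor.\ 1.17]{BR}. The proof contracts, towards a single point, the thin part of each fibre that is closest to that point.

\subsection{Failure of the measure contraction property}

Let $(M,\sfd,\mm)$ be a sub-Riemannian metric measure space generated by $X_1,\dots,X_L$, and write $X_v=\sum_i v_iX_i$.

\begin{definition}[Legendre pair]\label{def:pair}
Let $p\in M$, let $u\in\R^L$ be orthogonal to $\{v\mid X_v(p)=0\}$, and let $\lambda\in T_p^*M$ annihilate $\distr^2_p$. We call $(u,\lambda)$ a \emph{Legendre pair} at $p$ if the \emph{Legendre form}
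\[
(v,w)\mapsto\langle\lambda,[[X_u,X_v],X_w](p)\rangle
\]
is symmetric, positive semidefinite and not identically zero.
\end{definition}

\begin{theorem}[No $\MCP$ with Legendre pairs]\label{thm:pair}
A sub-Riemannian metric measure space that has a Legendre pair at some point fails the $\MCP$.
\end{theorem}

The hypothesis involves only brackets of length three at one point. It holds for the Martinet structure and for every Carnot group with a Martinet quotient, so these cases of \cite{BR} are recovered without elliptic functions. It also holds along any Goh-Legendre curve, minimizing or not, whose Legendre form is not almost everywhere zero. This gives half of the next statement, which is the conjecture of \cite[Sec.\ 1.9]{BR}.

\begin{theorem}[Strong-Goh-Legendre geodesics]\label{thm:conj}
If $(M,\sfd,\mm)$ has a strong-Goh-Legendre geodesic $\gamma$, then it fails the $\MCP$. Moreover, there are $s<t$, $c>0$ and a smooth curve $\sigma\mapsto y_\sigma$ with $y_0=\gamma_t$ such that, for small $\sigma\geq0$,
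\begin{equation}\label{eq:cuberoot}
\sfd(\gamma_s,y_\sigma)\geq\sfd(\gamma_s,\gamma_t)+c\,\sigma^{1/3}.
\end{equation}
Hence $\sfd^2$ is not Lipschitz in charts near $\gamma$, even away from the diagonal.
\end{theorem}

Behind Theorem \ref{thm:pair} is the excess estimate of Abresch and Gromoll \cite{AG}, in the heat kernel form used by Colding and Naber \cite{CN}. The $\MCP$ forces the excess of a straight line to grow quadratically on average, and a Legendre pair makes this impossible.

\subsection{Validity of the measure contraction property in step three}

On a Carnot group with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, the Legendre forms are the bilinear forms on $\g_1$ given by
\[
\B_{X,\mu}(a,b):=\mu([[X,a],b]),\qquad X\in\g_1,\quad\mu\in\g_3^*.
\]
Let $\Sp$ be the cone of symmetric positive semidefinite forms, and set
\[
\Sigma:=\overline{\{\B_{X,\mu}\}},\qquad \Sigma_0:=\overline{\{\B_{X,\mu}\mid \mu([X,[X,\g_1]])=0\}}.
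\]
These cones do not depend on the scalar product. The form of a Legendre pair lies in $\Sigma_0\cap\Sp$.

\begin{theorem}[Algebraic criteria]\label{thm:criteria}
Let $\G$ be a Carnot group.
\begin{enumerate}[(i)]
\item If $\Sigma_0\cap\Sp\neq\{0\}$, then $\G$ fails the $\MCP$.
\item If $\G$ has step at most $3$ and $\Sigma\cap\Sp=\{0\}$, then $\G$ satisfies $\MCP(0,N)$ for some $N$.
\end{enumerate}
\end{theorem}

Unlike the criterion of \cite{BaR}, part (ii) does not require the distance to be Lipschitz.

\subsection{Applications}

\begin{theorem}[Classification]\label{thm:class}
Let $\G$ be a Carnot group of dimension at most $7$, or of step $3$ with $\dim\g_3=1$. Then $\G$ satisfies some $\MCP(K,N)$ if and only if it has no Legendre pair. In particular, all the groups left undecided (black) or conditional (starred) in \cite[Table 1]{BR} fail the $\MCP$.
\end{theorem}

\begin{theorem}[The optimal size of the third stratum]\label{thm:sharp}
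Let $k\geq2$.
\begin{enumerate}[(i)]
\item A sub-Riemannian metric measure space fails the $\MCP$ if it has constant rank $k$ near a point $p$ where
\[
\dim\distr^3_p-\dim\distr^2_p>\tfrac13k(k^2-4).
\]
\item There is a Carnot group of rank $k$ with $\dim\g_3=\frac13k(k^2-4)$ that satisfies some $\MCP(0,N)$. For $k\geq4$ it is indecomposable, and its distance is not locally Lipschitz in charts off the diagonal.
\item If $\dim M>\frac16k(k-1)(2k+5)$, the $\MCP$ fails for an open dense set of rank $k$ structures on $M$, for every smooth measure.
\end{enumerate}
\end{theorem}

The bound in (iii) is lower by $k-2$ than the conditional one of \cite[Thm.\ 1.19]{BR}.

\subsection{Closing thoughts}

One might hope that Legendre pairs are the only obstruction. This is false already in step $3$: Proposition \ref{prop:example} gives a Carnot group that has no Legendre pair and fails the $\MCP$. Thus the closures in Theorem \ref{thm:criteria} matter.

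We do not obtain a full characterization. In step $3$ we leave open the case where $\Sp$ meets $\Sigma$, but not $\Sigma_0$, outside the origin. In higher step we prove no sufficient condition.

\subsection{Structure of the paper}

Section \ref{sec:prel} fixes notation. Section \ref{sec:quot} treats quotients. Sections \ref{sec:failure} and \ref{sec:lip} prove the failure of the $\MCP$ and of Lipschitz regularity, and Section \ref{sec:valid} proves Theorem \ref{thm:criteria}(ii). These four sections can be read independently. The applications are in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

\subsection{Measure contraction property}

A metric measure space $(X,\sfd,\mm)$ is a proper geodesic space with a Borel measure that has full support and is finite on bounded sets. Geodesics are minimizing, defined on $[0,1]$, and have constant speed; $e_t$ is the evaluation map. Let $\tau^{(t)}_{K,N}(\theta)$ be the usual distortion coefficients \cite[Sec.\ 2.1]{BR}. We use that $\tau^{(t)}_{0,N}=t$, and that $\theta\mapsto\tau^{(t)}_{K,N}(\theta)$ is non-decreasing if $K\geq0$ and continuous if $K<0$.

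The space satisfies $\MCP(K,N)$ if, for every $o\in X$ and every bounded Borel set $A$ of positive measure, there is a measure $\nu$ on the geodesics ending at $o$ such that
\begin{equation}\label{eq:mcp}
(e_0)_\sharp\nu=\mm|_A,\qquad (e_t)_\sharp\big(\tau^{(1-t)}_{K,N}(\sfd(\gamma_0,o))^N\nu\big)\leq\mm\quad\forall\,t\in[0,1].
\end{equation}
It satisfies $\MCP_{\loc}(K,N)$ if it is covered by open sets $\mathcal O$ such that this holds for $o\in\mathcal O$ and $A\subseteq\mathcal O$.

\subsection{Sub-Riemannian geometry}

We follow \cite[App.\ A]{BR}. A sub-Riemannian metric measure space is a manifold with a complete Carnot-Carath\'eodory distance, generated by $L\geq2$ vector fields, and a smooth positive measure. The rank may vary. The space $\distr^j_p$ is spanned by the brackets of length at most $j$ at $p$. The control $u$ of a curve is always the one of minimal norm.

A \emph{Goh-Legendre curve} has a non-vanishing extremal lift $\lambda_t$ that annihilates $\distr^2$ and satisfies
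\[
Q_t(v):=\langle\lambda_t,[[X_{u(t)},X_v],X_v]\rangle\geq0\qquad\forall\,v,\text{ for a.e. }t.
\]
It is \emph{strong} if $Q_t(v)\geq c|v|^2$ for all $v\perp u(t)$, with $c>0$. Differentiating $\langle\lambda_t,[X_v,X_w]\rangle=0$ gives
\begin{equation}\label{eq:dgoh}
\langle\lambda_t,[X_{u(t)},[X_v,X_w]]\rangle=0\qquad\text{for a.e. }t.
\end{equation}
By the Jacobi identity, \eqref{eq:dgoh} says that the Legendre form is symmetric. So $(u(t),\lambda_t)$ is a Legendre pair for almost every $t$ with $Q_t\neq0$.

\subsection{Carnot homogeneous spaces}\label{sec:homog}

Let $\G$ be a Carnot group with dilations $\delta_r$. We write $g_j$ for the component of $\log g$ in $\g_j$, and $\Delta$ for the left-invariant sub-Laplacian. Let $\HH$ be a closed dilation-invariant subgroup, with Lie algebra $\bigoplus_j\h_j$, where $\h_j\subseteq\g_j$. The \emph{Carnot homogeneous space} $\M=\G/\HH$ is the set of right cosets. It has origin $o=\HH e$, a measure invariant under the right action of $\G$, and the distance
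\[
\sfd(x,x')=\min\{\sfd_\G(e,k)\mid xk=x'\}.
\]

By \cite{Bellaiche}, the metric measure tangent of $(M,\sfd,\mm)$ at $p$ is such a space. One can take for $\G$ the free Carnot group over $\g_1=\R^L$ of sufficiently large step. If $Y_p$ denotes the value at $p$ of the Lie polynomial $Y$ evaluated on $X_1,\dots,X_L$, then
\begin{equation}\label{eq:tangent}
\h_j=\{Y\in\g_j\mid Y_p\in\distr^{j-1}_p\},\qquad\distr^0_p:=\{0\}.
\end{equation}
The $\MCP$ is stable under pointed measured Gromov-Hausdorff limits \cite[Sec.\ 6]{Ohta}. Under blow-up, $K$ tends to $0$ and a neighbourhood of $p$ exhausts the tangent. Therefore $\MCP_{\loc}(K,N)$ for $M$ implies $\MCP(0,N)$ for all its tangents.

\section{Quotients}\label{sec:quot}

We denote open and closed balls by $B$ and $\bar B$.

\begin{definition}\label{def:subm}
A $1$-Lipschitz surjection $\p:(X,\sfd,\mm)\to(X^*,\sfd^*,\mm^*)$ is a \emph{metric measure submersion} if there is a Borel family $(\mm_y)_{y\in X^*}$ of locally finite measures on $X$ such that $\supp\mm_y=\p^{-1}(y)$, $\mm=\int\mm_y\,\mm^*(\di y)$, and
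\begin{equation}\label{eq:balls}
\mm_y\big(\bar B(o,r)\big)\leq\mm_z\big(\bar B(o,r+\sfd^*(y,z))\big)\qquad\forall\,o\in X,\ r\geq0,\ y,z\in X^*.
\end{equation}
\end{definition}

By monotone convergence, \eqref{eq:balls} also holds for open balls.

\begin{theorem}\label{thm:subm}
Each of $\MCP(K,N)$ and $\MCP_{\loc}(K,N)$ is preserved by metric measure submersions.
\end{theorem}

\begin{proof}
Fix $o^*\in X^*$, a bounded Borel set $A^*\subseteq X^*$ of positive measure, and $o\in\p^{-1}(o^*)$.

\textbf{Step 1.} Let $\delta>0$ and $\varepsilon:=\mm_{o^*}(\bar B(o,\delta))>0$. Define Borel functions on $X$ by
\begin{gather*}
R^-(x):=\mm_{\p(x)}\big(B(o,\sfd(x,o))\big),\qquad R^+(x):=\mm_{\p(x)}\big(\bar B(o,\sfd(x,o))\big),\\
w(x):=\mathrm{Leb}\{\theta\in[0,1]\mid(1-\theta)R^-(x)+\theta R^+(x)<\varepsilon\}.
\end{gather*}
We claim that
\begin{enumerate}[(a)]
\item $w(x)>0$ implies $\sfd(x,o)\leq\sfd^*(\p(x),o^*)+\delta$;
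\item $\int w\,\di\mm_y=\varepsilon$ for every $y\in X^*$;
\item $w$ is non-decreasing along every geodesic ending at $o$.
\end{enumerate}
By \eqref{eq:balls}, $\mm_y(\bar B(o,\sfd^*(y,o^*)+\delta))\geq\varepsilon$ for all $y$. This gives (a).

It also shows that there is a least $r_0$ with $\mm_y(\bar B(o,r_0))\geq\varepsilon$. On $\p^{-1}(y)$, the function $w$ equals $1$ in $B(o,r_0)$ and $0$ outside $\bar B(o,r_0)$. If the sphere of radius $r_0$ has positive $\mm_y$-measure, then $w=(\varepsilon-R^-)/(R^+-R^-)$ on it. Otherwise $\mm_y(B(o,r_0))=\varepsilon$. In both cases (b) follows.

Finally, if $x'$ lies on a geodesic from $x$ to $o$, then
\[
\sfd(x',o)+\sfd^*(\p(x'),\p(x))\leq\sfd(x',o)+\sfd(x',x)=\sfd(x,o).
\]
So \eqref{eq:balls} gives $R^\pm(x')\leq R^\pm(x)$, which proves (c).

\textbf{Step 2.} By (a), the set $\p^{-1}(A^*)\cap\{w>0\}$ is contained in a ball $A$. Let $\nu$ satisfy \eqref{eq:mcp} for $A$ and $o$. Define a measure on $C([0,1],X^*)$ by
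\[
\eta_\delta:=\p_\sharp\big(\varepsilon^{-1}w(\gamma_0)\mathbf 1_{A^*}(\p(\gamma_0))\,\nu\big).
\]
By (b), $(e_0)_\sharp\eta_\delta=\mm^*|_{A^*}$. By (a), $\eta_\delta$ is concentrated on curves $\gamma$ that end at $o^*$ and have Lipschitz constant at most $\sfd^*(\gamma_0,o^*)+\delta$.

Fix $t$ and let $T_\delta(y)$ be the infimum of $\tau^{(1-t)}_{K,N}(\theta)^N$ over $\sfd^*(y,o^*)\leq\theta\leq\sfd^*(y,o^*)+\delta$. For $0\leq\varphi\in C_c(X^*)$, we use (a) and (c), then \eqref{eq:mcp}, then (b):
\begin{align}
\int\varphi(\gamma_t)T_\delta(\gamma_0)\,\di\eta_\delta
&\leq\frac1\varepsilon\int\varphi(\p(\gamma_t))\,w(\gamma_t)\,\tau^{(1-t)}_{K,N}(\sfd(\gamma_0,o))^N\di\nu\notag\\
&\leq\frac1\varepsilon\int(\varphi\circ\p)\,w\,\di\mm=\int\varphi\,\di\mm^*.\label{eq:approx}
\end{align}

\textbf{Step 3.} By the Arzel\`a-Ascoli theorem, $\eta_\delta$ converges narrowly to some $\eta$ along a sequence $\delta\to0$. The limit is concentrated on geodesics ending at $o^*$, and $(e_0)_\sharp\eta=\mm^*|_{A^*}$.

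Since the initial marginal is fixed, $\int\varphi(\gamma_t)T(\gamma_0)\,\di\eta_\delta$ converges to the corresponding integral for every bounded Borel $T$: approximate $T$ in $L^1(\mm^*|_{A^*})$ by continuous functions. Take $T=\min(T_{\delta'},1/\delta')$, which is at most $T_\delta$ for $\delta\leq\delta'$. Let $\delta\to0$ in \eqref{eq:approx}, and then $\delta'\to0$ by monotone convergence. We obtain \eqref{eq:mcp} for $\eta$.

\textbf{Step 4.} For the local statement, suppose that \eqref{eq:mcp} is available in $B(x_0,4r)$, and let $o^*$ and $A^*$ lie in $B(\p(x_0),r)$. By \eqref{eq:balls}, $\dist(x_0,\p^{-1}(o^*))=\sfd^*(\p(x_0),o^*)$, so we can choose $o\in B(x_0,r)$. For $\delta<r$, property (a) allows us to take $A=B(x_0,4r)$ in Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
We check Definition \ref{def:subm} in both cases.

(i) For $y=Gx$, let $\mm_y$ be the image of a fixed Haar measure under $g\mapsto gx$. By unimodularity it does not depend on $x\in y$. The quotient measure $\mm^*$ is the unique measure with $\mm=\int\mm_y\,\mm^*(\di y)$, see \cite[Ch.\ VII, \S2]{Bourbaki}. For compact $G$ with the Haar probability, and for free discrete actions with the counting measure, it is the one used in \cite{BR}. Given orbits $y,z$, choose $x\in y$ and $x'\in z$ with $\sfd(x,x')=\sfd^*(y,z)$. Then $\sfd(gx,gx')=\sfd^*(y,z)$ for all $g$, and \eqref{eq:balls} follows.

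(ii) The fibre over the origin is $\tilde\HH/\HH$, which carries a right $\tilde\HH$-invariant measure. Let $\mm_{\tilde\HH g}$ be its right translate by $g$. All the groups are unimodular, so Weil's formula gives the required disintegration. Given $y,z$, choose $k\in\G$ with $z=yk$ and $\sfd_\G(e,k)=\sfd^*(y,z)$. The map $x\mapsto xk$ sends $\mm_y$ to $\mm_z$ and moves each point by at most $\sfd_\G(e,k)$. This gives \eqref{eq:balls}.
\end{proof}

\section{Failure of the \texorpdfstring{$\MCP$}{MCP}}\label{sec:failure}

Throughout this section, $\M=\G/\HH$ is a Carnot homogeneous space satisfying $\MCP(0,N)$.

\subsection{Laplacian comparison and the excess}

The following comparison is known under Sard or non-branching assumptions \cite{BaR,CM,RZ}. Neither is needed here.

\begin{lemma}\label{lem:lap}
The function $F(g):=\sfd(o,og)^2$ satisfies $\Delta F\leq2N$ on $\G$ in the sense of distributions.
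\end{lemma}

\begin{proof}
Let $\rho=\sfd(o,\cdot)$ and $f=\rho^2/2$. The map $g\mapsto\rho(og)$ is $1$-Lipschitz on $\G$. By Pansu's theorem \cite{Pansu}, for almost every $x\in\M$ there is $\nabla\rho(x)\in\g_1$ of norm at most $1$ such that
\[
\rho(xk)=\rho(x)+\langle\nabla\rho(x),k_1\rangle+o(\sfd_\G(e,k)).
\]
This $\nabla\rho$ is also the distributional horizontal gradient.

Let $\gamma$ be any geodesic from such an $x\neq o$ to $o$, and let $\bar u_t$ be the mean of its control on $[0,t]$. Since $\rho(\gamma_t)=(1-t)\rho(x)$, we have $\langle\nabla\rho(x),\bar u_t\rangle\to-\rho(x)$ as $t\to0$. As $|\bar u_t|\leq\rho(x)$, this forces $\bar u_t\to-\nabla f(x)$.

Now let $0\leq\varphi\in C_c^\infty(\M)$, and apply \eqref{eq:mcp} to a ball containing $\supp\varphi$. We get
\[
\int\frac{\varphi(\gamma_t)-\varphi(\gamma_0)}t\,\di\nu\leq\frac{(1-t)^{-N}-1}t\int\varphi\,\di\mm.
\]
By dominated convergence, $\int f\Delta\varphi=-\int\langle\nabla f,\nabla\varphi\rangle\leq N\int\varphi$. Given a test function $\psi\geq0$ on $\G$, apply this to $\varphi(\HH g)=\int_\HH\psi(hg)\,\di h$. This averaging commutes with $\Delta$, so Weil's formula concludes the proof.
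\end{proof}

Let $P$ be the orthogonal projection of $\g_1$ onto $\h_1^\perp$, and define the \emph{excess}
\[
W(g):=F(g)-|Pg_1|^2.
\]
If $u$ is a minimizing control from $o$ to $og$, then $\int_0^1Pu=Pg_1$. Hence
\begin{equation}\label{eq:variance}
W(g)=\|u-Pg_1\|_{L^2}^2\geq0.
\end{equation}
Moreover $W(\exp X)=0$ for $X\in\h_1^\perp$, and $\Delta W\leq2N$.

Let $p_t$ be the heat kernel of $\Delta$. It is a non-negative Schwartz function of integral one, and $\delta_r$ maps the probability $\mathbb P:=p_1\,\di z$ to $p_{r^2}\,\di z$, see \cite[Ch.\ 1.G]{FS}. Since $W$ is continuous with polynomial growth, $\frac{\di}{\di t}\int W(gz)p_t(z)\,\di z\leq2N$. Therefore
\begin{equation}\label{eq:excess}
\int_\G W(\exp(X)\,\delta_rz)\,\mathbb P(\di z)\leq2Nr^2\qquad\forall\,X\in\h_1^\perp,\ r>0.
\end{equation}

\subsection{An inequality for Legendre forms}

\begin{theorem}\label{thm:ineq}
There is $C=C(\G,N)$ with the following property. If $X\in\h_1^\perp$, and $\mu\in\g_3^*$ vanishes on $\h_3$ and on $[X,[X,\g_1]]$, then
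\[
\|\B_{X,\mu}\|\leq C\dist(\B_{X,\mu},\Sp).
\]
\end{theorem}

\begin{proof}
Assume $|X|=1$. Write $\B:=\B_{X,\mu}=S+R$ with $S\in\Sp$ and $\|R\|=\dist(\B,\Sp)$. Choose a unit vector $b$ with $S(a,a)\geq\|S\|\langle b,a\rangle^2$ for all $a$. All constants below depend only on $\G$ and $N$.

\textbf{Step 1.} By \eqref{eq:excess}, Fatou's lemma and Markov's inequality,
\[
\liminf_{j\to\infty}j^2\,W(\exp(X)\,\delta_{1/j}z)\leq8N
\]
outside a set of $\mathbb P$-measure at most $1/4$. Since $\mathbb P$ is absolutely continuous, there are $c,C>0$, independent of $b$, such that $|\log z|\leq C$ and $|\langle z_1,b\rangle|\geq c$ outside a set of measure at most $1/2$. Fix $z$ with all these properties. By \eqref{eq:variance}, along a sequence $r\to0$ there are controls $X+v$ that steer $o$ to $o\exp(X)\delta_rz$, with
\begin{equation}\label{eq:vsmall}
\|v\|_{L^2}\leq Cr.
\end{equation}

\textbf{Step 2.} Let $g(t)$ be the trajectory of $X+v$ in $\G$ starting at $e$. Then
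\[
k:=g(1)(\delta_rz)^{-1}\exp(-X)\in\HH,
\]
so $k_j\in\h_j$ for all $j$. Put $A_t=e^{t\ad_X}$. The curve $\eta(t)=g(t)\exp(-tX)$ has left logarithmic derivative $A_tv(t)$, and $k=\eta(1)\exp(-A_1\log\delta_rz)$. Let $\sigma$ be the $\g_1$-valued measure on $[0,1]$ equal to $v(t)\,\di t$ plus an atom $-rz_1$ at $t=1$. The Magnus and Baker-Campbell-Hausdorff expansions give
\begin{equation}\label{eq:magnus}
\log k=\int A_t\,\sigma(\di t)-r^2A_1z_2+\frac12\iint_{s<t}[A_s\sigma(\di s),A_t\sigma(\di t)]+O(r^3).
\end{equation}
In the first stratum, $k_1=\sigma([0,1])=O(r)$. Define
\[
\xi(t):=\int_0^tv-k_1,\qquad\bar\xi:=\int_0^1\xi,\qquad\text{so that}\quad\xi(1)=rz_1.
\]
In the second stratum, an integration by parts gives $k_2=-[X,\bar\xi]+O(r^2)$. Since $[k_2,k_1]\in\h_3$, we obtain
\begin{equation}\label{eq:second}
\B(\bar\xi,k_1)=O(|\mu|r^3).
\end{equation}

\textbf{Step 3.} Apply $\mu$ to the third stratum of \eqref{eq:magnus}. The left-hand side gives $0$, and so does the first integral, because $\mu([X,[X,\g_1]])=0$. By the Jacobi identity,
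\[
\mu([X,[a,a']])=\B(a,a')-\B(a',a),
\]
so the term in $z_2$ is $O(\|R\|r^2)$. The third stratum of $[A_sa,A_ta']$ contributes $s\B(a,a')-t\B(a',a)$. Up to $O(\|R\|r^2)$, the double integral therefore equals
\begin{align*}
-\iint_{s<t}(t-s)\,S(\sigma(\di s),\sigma(\di t))
&=-\int_0^1S\big(\sigma([0,\tau]),\sigma((\tau,1])\big)\,\di\tau\\
&=\int_0^1S(\xi,\xi)\,\di\tau+S(\bar\xi,k_1).
\end{align*}
Together with \eqref{eq:second}, this yields
\[
\int_0^1S(\xi,\xi)\,\di\tau\leq C\big(\|R\|r^2+|\mu|r^3\big).
\]
On the other hand, $|\langle\xi(1),b\rangle|\geq cr$, and $|\xi(\tau)-\xi(1)|\leq Cr\sqrt{1-\tau}$ by \eqref{eq:vsmall}. So the left-hand side is at least $c'\|S\|r^2$. Dividing by $r^2$ and letting $r\to0$ gives $\|S\|\leq C\|R\|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pair} and \ref{thm:criteria}(i)]
Let $(u,\lambda)$ be a Legendre pair at $p$, and suppose that $M$ satisfies $\MCP_{\loc}(K,N)$. Then its tangent $\G/\HH$ at $p$ satisfies $\MCP(0,N)$. Set $X=u$ and $\mu(Y)=\langle\lambda,Y_p\rangle$ for $Y\in\g_3$. By \eqref{eq:tangent}, $X\in\h_1^\perp$ and $\mu(\h_3)=0$. The form $\B_{X,\mu}$ is a non-zero element of $\Sp$. By symmetry,
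\[
\mu([[X,a],X])=\B_{X,\mu}(X,a)=0.
\]
This contradicts Theorem \ref{thm:ineq}.

A Carnot group is its own tangent. If it satisfies some $\MCP_{\loc}$, then the inequality of Theorem \ref{thm:ineq}, with $\HH=\{e\}$, extends by continuity to $\Sigma_0$. Hence $\Sigma_0\cap\Sp=\{0\}$.
\end{proof}

\section{Loss of Lipschitz regularity}\label{sec:lip}

We complete the proof of Theorem \ref{thm:conj} by proving \eqref{eq:cuberoot}. Smoothness of strong-Goh-Legendre curves is due to Agrachev and Sarychev \cite{AS} and, under the almost-everywhere hypothesis, to Boarotto \cite{Boarotto}. We include a short argument that covers varying rank. The estimate that follows is a quantitative form of the minimality arguments of Liu and Sussmann \cite{LS}; compare the separation theorem of \cite{Boarotto}.

\begin{proof}[Proof of \eqref{eq:cuberoot}]
Parametrize $\gamma$ by arc length.

\textbf{Step 1.} For $\lambda\in T^*M$ and $a\in\R^L$, let $A(\lambda)a$ be the $2$-form $\langle\lambda,[X_a,[X_\cdot,X_\cdot]]\rangle$. For almost every $t$, we have $A(\lambda_t)u(t)=0$ by \eqref{eq:dgoh}. For $v\perp u(t)$ we have $(A(\lambda_t)v)(u(t),v)=-Q_t(v)$, so $|A(\lambda_t)v|\geq c|v|$. By continuity, $0$ is a simple eigenvalue of $A^*A(\lambda_t)$ for every $t$.

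Locally, then, $u(t)=\pm U(\lambda_t)$, where $U$ is a smooth unit eigenvector for the lowest eigenvalue. The sign is locally constant, because $Q_t$ is linear in $u(t)$ and has trace at least $c$. Thus $\lambda_t$ solves a smooth differential equation, and $u$ is smooth.

Restrict to an interval where $v\mapsto X_v(\gamma_t)$ has constant rank. Suppose that its kernel has a smooth unit section $v(t)$; then $v(t)\perp u(t)$. Differentiating $X_{v(t)}(\gamma_t)=0$ shows that $[X_u,X_v]+X_{\dot v}$ vanishes at $\gamma_t$. So does $X_v$, and hence so does the bracket of these two fields. Since $\lambda_t$ annihilates $\distr^2$, we get $Q_t(v(t))=0$, a contradiction. Thus the $X_i$ are independent near this part of $\gamma$.

\textbf{Step 2.} Choose a local orthonormal frame $Y_0,\dots,Y_m$ such that $\gamma$ is an integral curve of $Y_0$. Since $\lambda_t$ annihilates $\distr^2$, it is transported by the flow of $Y_0$, and the matrix
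\[
b_{ij}(t):=\langle\lambda_t,[[Y_0,Y_i],Y_j]\rangle,\qquad 1\leq i,j\leq m,
\]
is symmetric and uniformly positive definite.

Let $\mathcal N\supset\gamma$ be a local submanifold whose tangent spaces are complementary to the span of $Y_1,\dots,Y_m$. Give it coordinates $(t,w)$ with $\gamma_t=(t,0)$. Flowing from $\mathcal N$ along $\sum_{i\geq1}x_iY_i$ for unit time gives coordinates $(t,x,w)$ on $M$. In these coordinates $\lambda_t=\ell(t)\cdot\di w$ with $\ell(t)\neq0$. Put $\varphi:=\ell(t)\cdot w$, so that $\di\varphi=\lambda_t$ along $\gamma$.

For $i,j\geq1$, both $Y_j\varphi$ and $(Y_iY_j+Y_jY_i)\varphi$ vanish on $\mathcal N$, while $[Y_i,Y_j]\varphi$ vanishes on $\gamma$. Hence $\di(Y_j\varphi)=0$ along $\gamma$. The adjoint equation gives $\di(Y_0\varphi)=0$ along $\gamma$ as well. Commuting derivatives, we find $Y_iY_jY_0\varphi=b_{ij}$ on $\gamma$. By Taylor's formula there is $\kappa>0$ such that, near $\gamma$,
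\[
Y_0\varphi\geq2\kappa|x|^2-C|w|^2,\qquad|Y_j\varphi|\leq C(|x|^2+|w|^2)\quad(0\leq j\leq m).
\]

\textbf{Step 3.} Consider a unit speed horizontal curve from $\gamma_s$ to a point $y$, with controls $(a_0,a)$ and length $\Lambda\leq T$, where $T$ is small. Set
\[
I:=\int_0^\Lambda|x|^2,\qquad E:=\int_0^\Lambda(1-a_0),\qquad\beta:=\max|x|.
\]
Along this curve, $\dot w$ and $\dot t-a_0$ are $O(|x|+|w|)$. Gronwall's lemma gives $\int|w|^2\leq CT^2I$. Since $x$ is Lipschitz and starts at $0$, we have $\beta^3\leq CI$. Using $|a|\leq\sqrt{2(1-a_0)}$ and Young's inequality,
\[
\dot\varphi\geq\kappa|x|^2-C|w|^2-C(1-a_0)|x|^2,\qquad\text{so}\qquad\varphi(y)\geq\tfrac\kappa2I-C\beta^2E.
\]
If $\varphi(y)<0$, it follows that $I\leq CI^{2/3}E$. Hence $I\leq CE^3$ and $|\varphi(y)|\leq CE^3$. As $E\leq2T$, for small $T$ we get
\[
t(y)-s\leq\Lambda-E+C\sqrt{TI}\leq\Lambda-\tfrac12E\leq\Lambda-c|\varphi(y)|^{1/3}.
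\]
Fix $t\in(s,s+T/2)$ and apply this to a geodesic from $\gamma_s$ to $y_\sigma:=(t,0,-\sigma\ell(t))$. Since $\sfd(\gamma_s,\gamma_t)=t-s$, we obtain \eqref{eq:cuberoot}.
\end{proof}

\section{Validity of the \texorpdfstring{$\MCP$}{MCP} in step three}\label{sec:valid}

In this section $\G$ has step at most $3$. The Lagrange multipliers of unit length geodesics need not be bounded. We show that the part of them that enters the second variation is bounded, and that this is enough.

\subsection{The end-point map}

Let $\z:=\g_2\oplus\g_3$, an abelian ideal. We identify a horizontal curve $\gamma$ starting at $e$ with its projection $x\in H^1([0,1],\g_1)$. For $\nu=(\nu_2,\nu_3)\in\z^*$, define along $x$
\[
\omega_\nu(t)(a,b):=\nu\big([a,b]+[x(t),[a,b]]\big),\qquad\B_\nu(t):=\B_{\dot x(t),\nu_3},\qquad\|\nu\|_x^2:=\|\omega_\nu\|_{L^2}^2+\|\B_\nu\|_{L^2}^2.
\]
Note that $\dot\omega_\nu=\B_\nu-\B_\nu^{\top}$.

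If $\xi(0)=0$, the lift of $x+\xi$ ends at $\exp(Z(x,\xi))\,\gamma_1\exp(\xi(1))$ for some $Z(x,\xi)\in\z$. Differentiate the end-point of the lift of $x+s\xi$ in $s$ and integrate by parts in $t$. This gives
\[
Z(x,\xi)=\int_0^1\!\!\int_0^1(1+\ad_{x+s\xi})[\xi,\dot x+s\dot\xi]\,\di t\,\di s.
\]
Thus $\nu(Z(x,\xi))=l_\nu(\xi)+q_\nu(\xi)+c_\nu(\xi)$, where
\begin{equation}\label{eq:lqc}
l_\nu(\xi)=\int\omega_\nu(\xi,\dot x),\qquad q_\nu(\xi)=\frac12\int\big(\omega_\nu(\xi,\dot\xi)+\B_\nu(\xi,\xi)\big),\qquad c_\nu(\xi)=\frac13\int\nu_3([\xi,[\xi,\dot\xi]]).
\end{equation}
Let $\Hil:=H^1_0([0,1],\g_1)$ with the norm $\|\dot\xi\|_{L^2}$. We regard $l_\nu$ as an element of $\Hil^*\simeq\Hil$. The curve is non-abnormal exactly when $\nu\mapsto l_\nu$ is injective. A normal geodesic with multiplier $\lambda\in\z^*$ satisfies
\begin{equation}\label{eq:normal}
\langle\ddot x,\cdot\rangle=\omega_\lambda(\dot x,\cdot),\qquad\text{so that}\qquad\int\langle\dot x,\dot\xi\rangle=\langle\dot x(1),\xi(1)\rangle+l_\lambda(\xi).
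\end{equation}

\subsection{A Bernstein inequality}

The next lemma plays the role of \cite[Lemma 2.11]{BaR}. Its point is that no bound on $\nu$ itself is assumed. The Noetherian argument in Step 1 is classical, see \cite{NY}.

\begin{lemma}\label{lem:bern}
For every $\Lambda\geq1$ there is $C$ with the following property. Let $I$ be an interval with $1/\Lambda\leq|I|\leq1$. Let $x:I\to\g_1$ solve $\langle\ddot x,\cdot\rangle=\omega_\nu(\dot x,\cdot)$, with $|\dot x|\leq\Lambda$ and $\|\omega_\nu\|_{L^2(I)}+\|\B_\nu\|_{L^2(I)}\leq\Lambda$. Then
\begin{equation}\label{eq:bern}
\|\psi\|_{C^1(I)}\leq C\|\psi\|_{L^2(I)}
\end{equation}
whenever $\psi$ is a polynomial of degree at most $2$ in $(x,\dot x)$, or a primitive of one.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Call a family of maps on $[0,1]$ \emph{tame} if its members are components of solutions $z$ of polynomial systems $\dot z=P(z)$, where the dimension, degree, coefficients and $\sup|z|$ are bounded uniformly over the family. We claim the following. If $z$ is tame and $p$ is a polynomial of bounded degree with \emph{arbitrary} coefficients, then $\psi=p(z)$ satisfies \eqref{eq:bern}. If moreover $\psi$ is bounded in $L^2$, then it is tame, and so is $\dot\psi$.

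Treat the coefficients of $P$ and $p$ as indeterminates, and let $\mathcal L$ be the Lie derivative along $P$. The ideals $(p,\mathcal Lp,\dots,\mathcal L^jp)$ stabilize. So there is a universal identity $\mathcal L^np=\sum_{j<n}c_j\mathcal L^jp$ with polynomial $c_j$ and $n\geq2$. Evaluate it at a multiple of $p$ with bounded coefficients. Then $\psi$ solves a linear equation of order $n$ whose coefficients are polynomials in $z$ with bounded coefficients. Interpolation gives $\|\psi\|_{C^n}\leq C\|\psi\|_{L^2}$. If this is bounded, we can adjoin $\psi,\dots,\psi^{(n-1)}$ to $z$. This proves the claim.

The claim also covers primitives of $p(z)$, since the primitives of the monomials in $z$ can be adjoined to $z$.

\textbf{Step 2.} Let $y:[0,1]\to\R^m$ be uniformly bounded, with $y(0)=0$ and $\dot y=P(y)$. Suppose that $P$ has degree at most $2$, with arbitrary coefficients, and that $\|DP(y(t))\|\leq\epsilon$ for all $t$. We show that $y$ is tame if $\epsilon=\epsilon(m)$ is small.

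Write $P(y)=P(0)+Ay+D(y,y)$ with $D$ symmetric. Apply John's theorem to the convex hull of $\pm y([0,1])$. We get an orthonormal basis $(b_i)$ and numbers $\sigma_1\geq\dots\geq\sigma_m\geq0$ such that
\[
|y_i|\leq\sigma_i,\qquad\|D(\sigma_ib_i,\cdot)\|\leq C\epsilon.
\]
So $\|DP\|\leq C\epsilon$ on the box $\{|y_i|\leq2\sigma_i\}$.

Let $\Pi_j$ be the projection onto the span of $b_1,\dots,b_j$, and let $y^j$ solve $\dot y^j=\Pi_jP(y^j)$ with $y^j(0)=0$. If $\sigma_{j+1}=0$ or $j=m$, then $y^j=y$. Otherwise, as long as $|\Pi_jy-y^j|\leq\sigma_{j+1}$, the point $y^j$ lies in the box and the derivative of $\Pi_jy-y^j$ is at most $C\epsilon\sigma_{j+1}$. For small $\epsilon$ this bound therefore holds on all of $[0,1]$.

We argue by induction from $y^0=0$. Suppose that $y^j$ is tame and $\sigma_{j+1}>0$. The function $w=(y^{j+1}-y^j)/\sigma_{j+1}$ is bounded and solves
\[
\dot w=\Pi_{j+1}\big(DP(y^j)w+\sigma_{j+1}D(w,w)\big)+\sigma_{j+1}^{-1}(\Pi_{j+1}-\Pi_j)P(y^j).
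\]
The matrix $DP(y^j)$ is bounded, hence tame by Step 1. The form $\sigma_{j+1}D$ is bounded on the range of $\Pi_{j+1}$, where $w$ takes its values. The last term is a polynomial in $y^j$ whose primitive is bounded, by the equation itself. So it is tame by Step 1. Therefore $w$ and $y^{j+1}$ are tame.

\textbf{Step 3.} The pair $y=(x,\dot x)$ solves a quadratic system, and the entries of $DP(y(t))$ are constants and entries of $\omega_\nu(t)$ and $\B_\nu(t)$. If these are uniformly bounded, we split $I$ into boundedly many short intervals of equal length. Translating $y$ and rescaling time on each, we obtain \eqref{eq:bern} from Steps 1 and 2.

In general, let $\rho:=\max_I(|\omega_\nu|+|\B_\nu|^{1/2})$, and suppose $\rho\geq\Lambda$. Take a subinterval $[t_0,t_0+1/\rho]$ containing a maximum point. The curve $\tau\mapsto\rho\,x(t_0+\tau/\rho)$ solves an equation of the same type, with forms $\omega_\nu/\rho$ and $\B_\nu/\rho^2$ bounded by $1$. The case already proved, applied to the entries of these forms, gives
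\[
1\leq C\big(\rho^{-1}\|\omega_\nu\|^2_{L^2}+\rho^{-3}\|\B_\nu\|_{L^2}^2\big).
\]
So $\rho$ is bounded in terms of $\Lambda$.
\end{proof}

\subsection{A bound for the second variation}

We use the following lemma \cite[Lemma 20.8]{ASachkov}, which is also the basis of the Lipschitz criterion of Agrachev and Lee \cite{AL}. If $q:\R^n\to\R^m$ is quadratic and $\eta\circ q$ has negative index at least $m$ for every covector $\eta\neq0$, then $q$ has a zero at which it is a submersion.

\begin{proposition}\label{prop:bound}
If $\Sigma\cap\Sp=\{0\}$, there is $C$ such that $\|\lambda\|_x\leq C$ for every non-abnormal geodesic $x$ of length one with multiplier $\lambda$.
\end{proposition}

\begin{proof}
Suppose that $\|\lambda_n\|_{x_n}\to\infty$ along a sequence of such geodesics. We pass to subsequences freely, and construct a curve shorter than $x_n$ with the same end-points.

\textbf{Step 1: choice of a scale.} For $a>0$ let
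\[
D_n(a)^2:=1+\min_{\nu\in\z^*}\Big(a^{-2}\|l_{\lambda_n-\nu}\|^2+\|\nu\|_{x_n}^2+a^2|\nu_3|^2\Big).
\]
By \eqref{eq:normal}, $\|l_{\lambda_n}\|\leq1$, so $D_n(1)^2\leq2$. Since $x_n$ is non-abnormal, $D_n(0^+)^2=1+\|\lambda_n\|_{x_n}^2\to\infty$. The function $\log D_n$ is $1$-Lipschitz in $\log a$. By Cramer's rule, $D_n^2$ is a rational function of $a^2$ of bounded degree.

List $1$, $0$ and those square roots of the moduli of its zeros and poles that lie in $(0,1)$ as $1=r_0>r_1>\dots>r_{p+1}=0$. Factorizing, and using the Lipschitz property near the end-points, we see that on $(r_{i+1},r_i]$ the function $D_n(a)$ is uniformly comparable to $D_n(r_i)(a/r_i)^{m_i}$, with bounded integers $m_i$. We may assume that $p$ and the $m_i$ do not depend on $n$.

Let $i$ be the first index for which the supremum of $D_n$ on this interval is unbounded, and put $a_n:=r_i$. Then $m_i\leq-1$ and, along a subsequence, $r_{i+1}/r_i\to0$. So there are $\Lambda,c>0$ with
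\begin{equation}\label{eq:scale}
D_n(a_n)\leq\Lambda,\qquad\liminf_nD_n(\theta a_n)\geq c/\theta\quad\forall\,\theta\in(0,1).
\end{equation}
Let $\nu_n$ realize the minimum in $D_n(a_n)$.

\textbf{Step 2: compactness.} We claim that if $\|\eta_n\|_{x_n}$ is bounded and $a_n|\eta_{n,3}|\to0$, then $\B_{\eta_n}$ is precompact in $L^2$.

Drop the index $n$. The bound $\|l_{\lambda-\nu}\|\leq\Lambda a$ means that, on any interval $I=[t_0,t_0+\ell]$,
\[
\dot x(t)=v_0+\int_{t_0}^t\omega_\nu(\dot x,\cdot)+a\phi(t),\qquad\|\phi\|_{L^2}\leq\Lambda,\quad|v_0|\leq C.
\]
Let $\bar x$ solve the equation of Lemma \ref{lem:bern} for $\nu$, with $\bar x(t_0)=x(t_0)$ and $\dot{\bar x}(t_0)=v_0$. Its speed is constant. The function $\xi=(x-\bar x)/a$ satisfies
\[
\dot\xi=\phi+\int_{t_0}^t\Big(\omega_\nu(\dot\xi,\cdot)-\B_\nu(\cdot,\xi)-a\nu_3([\xi,[\dot\xi,\cdot]])\Big),
\]
with the forms computed along $x$. So $E(t):=\|\dot\xi\|_{L^2(t_0,t)}$ obeys $E\leq\Lambda+C\sqrt\ell\,(E+E^2)$. If $\ell$ is small in terms of $\Lambda$, then $E\leq2\Lambda$ on $I$ by continuity.

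Consequently, for any $\eta$, the forms $\omega_\eta,\B_\eta$ along $x$ and along $\bar x$ differ in $L^2(I)$ by $O(a|\eta_3|)$. Taking $\eta=\nu$ shows that Lemma \ref{lem:bern} applies to $\bar x$. Taking $\eta=\eta_n$ shows that $\B_{\eta_n}$ is $o(1)$-close in $L^2(I)$ to a function bounded in $C^1(I)$. Covering $[0,1]$ with such intervals proves the claim.

\textbf{Step 3: the limit forms.} Equip $\z^*$ with the Euclidean norm
\[
\big(a_n^{-2}\|l_\eta\|^2+\|\eta\|_{x_n}^2+a_n^2|\eta_3|^2\big)^{1/2},
\]
and choose an orthonormal basis for which the vectors $l_\eta/a_n\in\Hil$ are mutually orthogonal. Split the basis in two parts. In the first part the norms of $l_\eta/a_n$ stay away from $0$. After a bounded rescaling, this part consists of $\eta^n_1,\dots,\eta^n_m$ for which the vectors $e^n_j:=l_{\eta^n_j}/a_n$ are orthonormal. In the second part $\|l_\eta\|/a_n\to0$. We use it to identify its span with a fixed Euclidean space $\mathcal E$, and write $\eta^n$ for the covector corresponding to $\eta\in\mathcal E$.

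We may assume that $\omega_{\eta^n}\to\omega_\eta$ uniformly, $\B_{\eta^n}\rightharpoonup\B_\eta$ in $L^2$, and $a_n\eta^n_3\to\mu_\eta\in\g_3^*$. Define $q_\eta$ and $c_\eta$ by \eqref{eq:lqc} from these limits. If $w_n\rightharpoonup w$ in $\Hil$, then
\[
q_{\eta^n}(w_n)\to q_\eta(w),\qquad a_nc_{\eta^n}(w_n)\to c_\eta(w).
\]
The limits have two properties.

\emph{(A) If $(\omega_\eta,\B_\eta)\neq0$, then $q_\eta$ has infinite negative index.} Suppose first that $\omega_\eta\neq0$. Near any time where it does not vanish, a loop of negative $\omega_\eta$-area, traversed in a short time, makes $q_\eta$ negative. Suppose next that $\omega_\eta=0$. The means of $\B_\eta$ over intervals are limits of forms $\B_{X,\mu}$, so $\B_\eta(t)\in\Sigma$ almost everywhere. Also $\B_\eta(t)$ is symmetric, since $\dot\omega_\eta=0$. By hypothesis it has a negative direction wherever it is non-zero. A short bump at such a Lebesgue point makes $q_\eta$ negative. In both cases, disjoint supports give negative subspaces of any dimension.

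\emph{(B) If $\eta\neq0$ and $(\omega_\eta,\B_\eta)=0$, then $\mu_\eta\neq0$.} Otherwise $\B_{\eta^n}\to0$ strongly by Step 2. The norm of $\eta^n$ would then tend to $0$, whereas it equals $|\eta|$.

Write $\mathcal E=\mathcal E_2\oplus\mathcal E_3$, where $\mathcal E_3$ is the kernel of $\eta\mapsto(\omega_\eta,\B_\eta)$. We get a quadratic map $q:\Hil\to\mathcal E_2^*$ and a cubic map $c:\Hil\to\mathcal E_3^*$.

\textbf{Step 4: a family of variations.} Let $\phi_n:=l_{\lambda_n-\nu_n}/a_n\in\Hil$. Adding to $\nu_n$ a bounded combination of the $\eta^n_j$, we arrange that $\phi_n\perp e^n_j$ for $1\leq j\leq m$. The quantities $\|\nu_n\|_{x_n}$ and $a_n|\nu_{n,3}|$ remain bounded. Then $D_n(\theta a_n)\leq\|\phi_n\|/\theta+C$, and \eqref{eq:scale} gives $\liminf\|\phi_n\|>0$. Set $e^n_0:=-\phi_n/\|\phi_n\|$. Let $e_0,\dots,e_m$ be the weak limits of $e^n_0,\dots,e^n_m$, and let $\Hil_0$ be their orthogonal complement.

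By (A) and compactness of the unit sphere of $\mathcal E_2$, the quoted lemma applies to $q$ on a finite-dimensional subspace of $\Hil_0$. So there is an affine map $\alpha\mapsto w(\alpha)\in\Hil_0$, defined on $\mathcal E_2^*$, such that $q(w(\alpha))$ has a non-degenerate zero at $\alpha=0$.

By (B) and Chow's theorem in the free group of step $3$, each basis vector of $\mathcal E_3^*$ is the value of $c$ on a Lipschitz loop $\sigma$ based at $0$ with $\int\sigma\otimes\dot\sigma=0$. Multiply these loops by the real cube roots of the coordinates of $z\in\mathcal E_3^*$ and concatenate them. This gives a continuous family $\sigma_z$ of such loops with $c(\sigma_z)=z$.

Let $t_0\in(0,1)$ be a Lebesgue point of all the $\dot e_j$. Let $\sigma^\epsilon_z$ be $\sigma_z$ reparametrized linearly on $[t_0,t_0+\epsilon]$ and extended by $0$. As $\epsilon\to0$,
\begin{equation}\label{eq:loops}
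\langle e_j,\sigma^\epsilon_z\rangle\to0,\qquad q(w+\sigma^\epsilon_z)\to q(w),\qquad c(w+\sigma^\epsilon_z)\to c(w)+z,
\end{equation}
uniformly for $(w,z)$ in compact sets. Indeed, the terms not containing $\dot\sigma^\epsilon_z$ are integrals of a fixed $L^1$ bound over a shrinking interval. In the other terms we may freeze $w$, $\omega_\eta$ and $\dot e_j$ at $t_0$. Apart from $c(\sigma_z)$, only multiples of $\int\dot\sigma_z=0$ and $\int\sigma_z\otimes\dot\sigma_z=0$ then remain.

\textbf{Step 5: a shorter curve.} For $\kappa,s>0$ and $y\in\R^m$, put
\[
w_n:=w(\alpha)+\sigma^\epsilon_z+\kappa e^n_0+\sum_{j=1}^my_je^n_j.
\]
Let $\Phi_n(y,\alpha,z)$ consist of the components of $a_n^{-2}Z(x_n,sa_nw_n)$ along $(\eta^n_j)_j$, $\mathcal E_2$ and $\mathcal E_3$, divided by $s$, $s^2$ and $s^3$ respectively. Let $n\to\infty$, then $s\to0$, then $\epsilon\to0$, then $\kappa\to0$. By Step 3 and \eqref{eq:loops}, $\Phi_n$ converges locally uniformly to
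\[
(y,\alpha,z)\mapsto\Big(y,\ q\big(w(\alpha)+\textstyle\sum_jy_je_j\big),\ c\big(w(\alpha)+\sum_jy_je_j\big)+z\Big).
\]
This map has a non-degenerate zero at $(0,0,-c(w(0)))$. By Brouwer degree, $\Phi_n$ has a zero in a fixed neighbourhood of that point, provided that $\kappa$, $\epsilon$, $s$ and $1/n$ are chosen small in this order.

At this zero $Z(x_n,sa_nw_n)=0$, so the lifts of $x_n+sa_nw_n$ and $x_n$ have the same end-points. Use \eqref{eq:normal} and subtract $\nu_n(Z)=0$. The difference of the two energies, divided by $a_n^2$, is
\[
s\langle\phi_n,w_n\rangle+s^2\big(\tfrac12\|w_n\|^2-q_{\nu_n}(w_n)\big)-s^3a_nc_{\nu_n}(w_n).
\]
For small $\epsilon$ and large $n$, we have $\langle\phi_n,w_n\rangle\leq-\frac\kappa2\|\phi_n\|$ by \eqref{eq:loops}. The other terms are $O(s^2)$, with a constant depending on $\epsilon$ but not on $n$. So the difference is negative for small $s$, contradicting the minimality of $x_n$.
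\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}(ii)]
Let $f=\sfd(e,\cdot)^2/2$. The minimizing Sard property holds in step at most $3$ \cite{LDMOPV}. In that case $\MCP(0,N)$ follows from the bound $\Delta f\leq N$ on the set of smooth points \cite[Prop.\ 2.5]{BaR}. These are the end-points of unique, non-abnormal, non-conjugate geodesics. By dilations it suffices to consider such a geodesic $\gamma$ of length one. Let $x$ be its projection and $\lambda$ its multiplier. By Proposition \ref{prop:bound}, Lemma \ref{lem:bern} applies to $x$ with a uniform constant.

For $\eta\in\g^*$, let $h_\eta(t):=\eta\circ\Ad_{\gamma_t}|_{\g_1}$. It is a primitive of $\omega_\eta(\dot x,\cdot)$, so $|h_\eta(1)|\leq C\|h_\eta\|_{L^2}$. Let $Y\in\g_1$ be a unit vector. By duality there is $v$ with $\|v\|_{L^2}\leq C$ and $\int\langle h_\eta,v\rangle=\langle h_\eta(1),Y\rangle$ for all $\eta$. This says that the differential of the end-point map sends $v$ to $Y(\gamma_1)$.

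The end-point map is a submersion at $\dot x$. So there are $\xi_\epsilon$, with $\xi_\epsilon(0)=0$ and $\dot\xi_\epsilon=\epsilon v+O(\epsilon^2)$, such that the lift of $x+\xi_\epsilon$ ends at $\gamma_1\exp(\epsilon Y)$. Then $Z(x,\xi_\epsilon)=0$ and $\xi_\epsilon(1)=\epsilon Y$. By \eqref{eq:normal},
\[
f(\gamma_1\exp(\epsilon Y))\leq f(\gamma_1)+\epsilon\langle\dot x(1),Y\rangle+\tfrac12\|\dot\xi_\epsilon\|_{L^2}^2-q_\lambda(\xi_\epsilon)-c_\lambda(\xi_\epsilon).
\]
Here $|q_\lambda(\xi)|\leq C\|\lambda\|_x\|\dot\xi\|_{L^2}^2$ and $c_\lambda(\xi_\epsilon)=o(\epsilon^2)$. Hence $Y^2f(\gamma_1)\leq C$, with $C$ independent of $\gamma$. Summing over an orthonormal basis bounds $\Delta f$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Carnot groups in low dimensions}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Necessity is Theorem \ref{thm:pair}. Assume that there is no Legendre pair. In step at most $2$ the $\MCP$ holds by \cite{BaR}. In step $3$, by Theorem \ref{thm:criteria}(ii), it suffices to show that the cone $\{\B_{X,\mu}\}$ is closed. If $\dim\g_3=1$ it is a linear space, and we are done.

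Let now $\dim\G\leq7$ and $s\geq3$. For $0\neq\mu\in\g_3^*$ put
\[
Z_\mu:=\{X\in\g_1\mid\B_{X,\mu}=0\},\qquad N_\mu:=\{Y\in\g_2\mid\mu([Y,\g_1])=0\}.
\]
Suppose that $N_\mu$ has codimension one; by \cite[Thm.\ 1.11]{BR}, this is the case of a Martinet quotient. Then $\mu([[a,b],c])=\varpi(a,b)\alpha(c)$, and the Jacobi identity gives $\varpi=\beta\wedge\alpha$ for some $\beta$. Choosing $X$ with $\alpha(X)=0$ and $\beta(X)=1$ yields $\B_{X,\mu}=\alpha\otimes\alpha$, a Legendre pair. So $\dim\g_2/N_\mu\geq2$. The bracket maps $\Lambda^2(\g_1/Z_\mu)$ onto $\g_2/N_\mu$, and therefore $\dim\g_1/Z_\mu\geq3$.

If $s\geq4$, the strata must have dimensions $(3,2,1,1)$, and $N_\mu=0$. Identify $\g_3$ and $\g_4$ with $\R$. The brackets $\g_1\times\g_2\to\g_3$, $\g_1\times\g_3\to\g_4$ and $\g_2\times\g_2\to\g_4$ become a bilinear form $\beta$ of rank $2$, a covector $\alpha\neq0$ and a skew form $\sigma$. The Jacobi identity reads
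\[
\sigma([a,b],Y)=\alpha(a)\beta(b,Y)-\alpha(b)\beta(a,Y).
\]
Since $\beta$ has rank $2$, we get $\sigma\neq0$, so $\sigma$ is non-degenerate. Take a basis $X_0,X_1,X_2$ of $\g_1$ with $\alpha(X_0)=1$ and $X_1,X_2\in\ker\alpha$. Then $[X_1,X_2]=0$, and $Y_i=[X_0,X_i]$, $i=1,2$, is a basis of $\g_2$ with $\sigma(Y_i,Y_j)=\beta(X_i,Y_j)$. The Jacobi identity for $X_0,X_1,X_2$ makes the right-hand side symmetric in $i,j$. Hence $\sigma=0$, a contradiction.

So $s=3$. If $Z_\mu=0$ for all $\mu\neq0$, the cone is closed by compactness of the unit spheres of $\g_1$ and $\g_3^*$. Otherwise the strata have dimensions $(4,2,1)$, a case already treated. This proves the equivalence.

In the last case $N_\mu=0$, so $Z_\mu$ is central and $\G$ is decomposable. The black groups of \cite[Table 1]{BR} are indecomposable, have step $3$, and carry non-trivial Goh-Legendre curves. Such a curve gives $X\neq0$ and $\mu\neq0$ with $\B_{X,\mu}\in\Sp$. Without Legendre pairs we would have $X\in Z_\mu$, which is impossible. The starred groups have Martinet quotients, hence Legendre pairs.
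\end{proof}

\subsection{Large third stratum and generic structures}

Let $\mathfrak f_3$ be the third stratum of the free Lie algebra over a Euclidean space $V$ of dimension $k$. It has dimension $k(k^2-1)/3$. Its dual consists of the trilinear forms that are skew in the first two arguments and have zero cyclic sum. For $X\in V$, one such form is
\[
\mu_X([[a,b],c]):=\langle a,X\rangle\langle b,c\rangle-\langle b,X\rangle\langle a,c\rangle.
\]
For $X\neq0$ it satisfies
\begin{equation}\label{eq:muX}
\B_{X,\mu_X}(b,c)=|X|^2\langle b,c\rangle-\langle b,X\rangle\langle c,X\rangle,\qquad\text{so that}\quad\B_{X,\mu_X}\in\Sp\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Take $V=\distr_p$. In constant rank, a bracket of three horizontal fields depends, modulo $\distr^2_p$, only on their values at $p$. So the annihilator of $\distr_p^2$ maps onto a subspace of $\mathfrak f_3^*$ of dimension $\dim\distr^3_p-\dim\distr_p^2>\dim\mathfrak f_3-k$. This subspace meets the $k$-dimensional space $\{\mu_X\}$ non-trivially. By \eqref{eq:muX} there is a Legendre pair at $p$.

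(ii) Let $X_1,\dots,X_k$ be an orthonormal basis of $V$. Let $\G_k$ be the quotient of the free Carnot group of step $3$ by the relations
\[
\sum_{i=1}^k[[X,X_i],X_i]=0,\qquad X\in V.
\]
The form $\mu_X$ takes the value $(k-1)|X|^2$ on the left-hand side. So the relations span a space of dimension $k$, and $\dim\g_3=k(k^2-4)/3$. Every form in $\Sigma$ is traceless, and Theorem \ref{thm:criteria}(ii) applies.

The group is indecomposable because no two independent elements of $\g_1$ commute. Making $X_k$ central defines a $1$-Lipschitz morphism of $\G_k$ onto $\R\times\G_{k-1}$. For $k\geq4$ the second factor has step $3$. So for a suitable $Z\in\g_3$ we have $\sfd(e,\exp(X_k+tZ))^2\geq1+c|t|^{2/3}$, with equality at $t=0$. This is not Lipschitz in $t$.

(iii) For an open dense set of rank $k$ distributions, the growth vector is maximal at some point $p$ \cite{VG}. At that point $\dim\distr_p^2=k(k+1)/2$ and
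\[
\dim\distr_p^3-\dim\distr_p^2=\min\big\{\dim M-\tfrac12k(k+1),\ \tfrac13k(k^2-1)\big\}.
\]
This exceeds $k(k^2-4)/3$ under the stated bound on $\dim M$, so (i) applies.
\end{proof}

\subsection{Legendre pairs are not the only obstruction}

\begin{proposition}\label{prop:example}
There is a Carnot group of rank $5$ and step $3$, with $\dim\g_3=2$, in which every symmetric Legendre form is zero and which fails the $\MCP$ for every scalar product.
\end{proposition}

\begin{proof}
Let $V=\R^5$ with coordinates $(t,s,y_1,y_2,y_3)$. A closed $2$-form $\Omega$ on $V$ with linear coefficients defines $\mu\in\mathfrak f_3^*$ by $\mu([[a,b],c])=-\Omega_c(a,b)$, where $\Omega_c$ is its value at the point $c$. Then $\B_{X,\mu}(a,b)=-\Omega_b(X,a)$, and this form is symmetric if and only if $\Omega_X=0$.

Put $\theta=\frac12(y_1\di y_2-y_2\di y_1)$ and $\theta'=\frac12(y_2\di y_3-y_3\di y_2)$. For $\alpha,\beta\in\R$, consider
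\begin{align*}
\Omega&=\alpha\,\di(s\theta)+\beta\,\di\big(s\theta'-t\theta+\tfrac12y_1^2\,\di t\big)\\
&=(\alpha s-\beta t)\,\di y_1\wedge\di y_2+\beta s\,\di y_2\wedge\di y_3+\di s\wedge(\alpha\theta+\beta\theta')-\beta\,\di t\wedge(\theta+y_1\di y_1).
\end{align*}
Let $\G$ be the quotient of the free group of step $3$ whose $\g_3^*$ is this two-dimensional space of forms.

If $\beta\neq0$, then $\Omega$ vanishes only at the origin. If $\beta=0\neq\alpha$, it vanishes on the span of $\partial_t$ and $\partial_{y_3}$, and $\B_{X,\mu}=0$ for $X$ in that span. So every symmetric Legendre form is zero.

Now take $\alpha=1/\epsilon$, $\beta=1$ and $X=\partial_t+\epsilon\partial_s$. Then $\iota_X\Omega=\epsilon\theta'-y_1\di y_1$, that is,
\[
\B_{X,\mu}(a,b)=y_1(a)y_1(b)-\epsilon\,\theta'_b(a).
\]
In particular $\B_{X,\mu}(\cdot,X)=0$, which means $\mu([X,[X,\g_1]])=0$. Letting $\epsilon\to0$ gives $y_1\otimes y_1\in\Sigma_0\cap\Sp$, and Theorem \ref{thm:criteria}(i) applies.
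\end{proof}

\end{document}
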